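# Randomly sampled Kalman filters: critical rates and tails

Claude

*Autonomous unpublished manuscript*

The error covariance of the Kalman filter is studied for a linear diffusion that is observed at random times through random, possibly rank-deficient, measurement matrices. The sampling is a Markov renewal process whose gaps have no atoms. This covers asynchronous Poisson sensors, renewal sampling with packet loss and Markovian sensor schedules. The drift matrix is arbitrary.

We find the exact order up to which the moments of the error covariance stay bounded. It is given by an explicit test on the eigenvectors of the drift. For a single Poisson sensor and a detectable system, the mean is bounded if and only if the sampling rate exceeds twice the largest real part of an eigenvalue. We also obtain the tail index of the stationary covariance, show that its tail can carry a logarithmic factor, and deduce the critical sampling rate for stabilization by output feedback.

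## 1. Introduction

This paper determines how often an unstable linear system must be sampled, at random times, for its state to be tracked. The state and the observations are
$$dX_t=AX_t\,dt+dW_t,\tag{1.1}$$
$$Y_k=C_kX_{T_k}+\varepsilon_k,\qquad k\in\mathbb N,\tag{1.2}$$
where $W$ is a Brownian motion in $\mathbb R^d$ and $\varepsilon_k$ is Gaussian noise. Since the times $T_k$ and the matrices $C_k$ are random, the error covariance $P_t$ of the Kalman filter is a stochastic process in the positive semidefinite matrices. The problem is to decide when $E\|P_t\|$, or another moment, stays bounded.

In discrete time, with a fixed $C$ and independent packet losses, this is the critical value problem of Sinopoli et al. [12]. Their upper and lower bounds agree for invertible $C$, but not in general. Mo and Sinopoli [9] found the critical value for non-degenerate diagonalizable systems. Park and Sahai [11] found it for all systems, in terms of cycles of eigenvalues. Random measurement matrices are treated in [7] for diagonalizable discrete-time systems.

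Less is known in continuous time. Poisson sampling was studied by Micheli and Jordan [8], who analyzed the scalar case in detail, and bounds for sufficiently high rates are given in [13]. The closest result to ours is again in [11]: for a fixed $C$ and independent losses, jittering a periodic sampling grid removes the eigenvalue cycles, and the mean is then governed by the most unstable eigenvalue. As far as we know, no necessary and sufficient condition has been available for partially observed systems under Poisson or renewal sampling, or for several asynchronous sensors.

We give such a condition for Markov renewal sampling and for moments of every order. If sensor $i$ has matrix $C^{(i)}$ and reports at the times of an independent Poisson process of rate $\nu_i$, the result reads
$$\sup_{t\ge0}E\|P_t\|^p<\infty\iff\sum_{i:\,C^{(i)}v\ne0}\nu_i>2p\,\Re\lambda\quad\text{whenever }Av=\lambda v,\ v\neq0,\ \Re\lambda\ge0.\tag{1.3}$$
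No assumption is made on Jordan blocks, multiplicities or the ranks of the sensors.

Necessity is easy, because $P_t$ grows exponentially while an unstable eigenvector goes unobserved. For sufficiency, the difficulty is that the badly observed direction need not be an eigenvector and may depend on the sampling times. A union bound over a net of directions would change the exponent. Instead we follow one predictably chosen direction at a time, and a determinant argument shows that it has to be replaced only a bounded number of times. Determinants are used in a similar way for adaptive least squares in [1, 5].

Section 2 fixes the notation and the sampling model. The error covariance process and its critical exponent are defined in Section 3. Section 4 gives scalar bounds for the process, then the moment criterion, and then the results on stationarity and tails. Section 5 deals with feedback control. The proofs are collected in Section 6.

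## 2. Preliminaries

### 2.1. Notation

We write $|\cdot|$ for the Euclidean norm on $\mathbb C^d$, $\|\cdot\|$ for the operator norm, $^*$ for the adjoint and $\rho(\cdot)$ for the spectral radius. Hermitian matrices carry the usual order $\le$, and $\mathbb S_d^+$ is the cone of real positive semidefinite matrices.

Let $\sigma_+$ be the set of eigenvalues $\lambda$ of the real matrix $A$ with $\Re\lambda\ge0$. For $\lambda\in\sigma_+$, let $\mathcal E_\lambda\subset\mathbb C^d$ be the compact set of unit eigenvectors and $\Pi_\lambda$ the spectral projection. The projection $\Pi=\sum_{\lambda\in\sigma_+}\Pi_\lambda$ is real. We put $U=\Pi\mathbb R^d$ and $U_{\mathbb C}=\Pi\mathbb C^d$.

The letter $K$ denotes a finite constant that may change from line to line, but never depends on the time $t$ or on the level $x$ in a tail estimate. For $s\ge0$,
$$\|e^{As}\Pi_\lambda\|\le K(1+s)^de^{s\Re\lambda},\qquad\|e^{-As}\Pi\|\le K(1+s)^d.\tag{2.1}$$

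### 2.2. Markov renewal sampling

If $\varepsilon_k$ has the positive definite covariance $R_k$, then the $k$th observation affects the error covariance only through $H_k=C_k^*R_k^{-1}C_k\in\mathbb S_d^+$. A lost packet corresponds to $H_k=0$. We say that the $k$th sample *sees* $v\in\mathbb C^d$ if $H_kv\ne0$.

The sampling is described by a sequence $(J_k,T_k,H_k)_{k\in\mathbb N}$, with $J_k$ in a finite set and $0<T_1<T_2<\cdots$. Given the first $k$ triples and $J_k=i$, the next state is $J_{k+1}=j$ with probability $\pi_{ij}$. Given this as well, $T_{k+1}-T_k$ and $H_{k+1}$ are independent, with laws $F_{ij}$ and $\mu_{ij}$. Only pairs with $\pi_{ij}>0$ are considered. Put
$$M_{ij}(\theta)=\int e^{\theta s}F_{ij}(ds),\qquad\Theta=\{\theta\in\mathbb R:M_{ij}(\theta)<\infty\text{ for all }i,j\}.$$

**Assumption 2.1.** *The matrix $(\pi_{ij})$ is irreducible and the laws $F_{ij}$ have no atoms. The set $\Theta$ contains a positive number, and $Ee^{\theta T_1}<\infty$ for all $\theta\in\Theta$.*

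This assumption is in force throughout. The condition on $T_1$ holds both for a process started with a renewal at time zero and for the stationary version. The laws $\mu_{ij}$ are arbitrary.

We write $E_i$ for the expectation when the process starts with a renewal in state $i$ at time zero. The sampling times are then denoted by $S_1<S_2<\cdots$.

## 3. Definition of the error covariance process

Let $W$ have the positive definite covariance $Q$, with smallest eigenvalue $q$. Let $X_0\sim N(0,P_0)$ with a deterministic $P_0\in\mathbb S_d^+$. The initial state, $W$, the standardized observation noises and the sampling sequence are independent.

**Definition 3.1.** *The* error covariance process $(P_t)_{t\ge0}$ *is the right-continuous process that starts from $P_0$ and satisfies*
$$\dot P_t=AP_t+P_tA^*+Q\quad\text{between sampling times},\qquad P_{T_k}=\Psi_{H_k}(P_{T_k-}),\tag{3.1}$$
*where $\Psi_H(P)=(I+PH)^{-1}P$.*

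Given the sampling sequence and the observations up to time $t$, the state $X_t$ is Gaussian with covariance $P_t$. In particular, $\operatorname{tr}P_t$ is at most the mean square error, given the sampling sequence, of any estimator based on these observations.

**Definition 3.2 (Critical exponent).** *For $v\in\mathbb C^d$ and $\theta\in\Theta$, let $\Lambda_v(\theta)$ be the nonnegative matrix with entries*
$$\Lambda_v(\theta)_{ij}=\pi_{ij}\,M_{ij}(\theta)\,\mu_{ij}(\{H:Hv=0\}).$$
*For $\lambda\in\sigma_+$, put*
$$\rho_\lambda(\theta)=\sup_{v\in\mathcal E_\lambda}\rho(\Lambda_v(\theta)),\qquad\theta_\lambda=\sup\{\theta\in\Theta:\theta\ge0,\ \rho_\lambda(\theta)<1\},$$
*with $\sup\varnothing=0$. The* critical exponent *is*
$$\kappa=\min_{\lambda\in\sigma_+}\frac{\theta_\lambda}{2\Re\lambda}\in[0,\infty].$$
*Here $0/0=0$, $\theta/0=\infty$ for $\theta>0$, and $\min\varnothing=\infty$.*

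**Lemma 3.3.** *Let $\lambda\in\sigma_+$.*

(i) *The function $\rho_\lambda$ is nondecreasing, and the supremum defining it is attained.*

(ii) *If $\theta\ge0$ is an interior point of $\Theta$ and $\rho_\lambda(\theta)<1$, then $\theta<\theta_\lambda$.*

(iii) *We have $\theta_\lambda=0$ if and only if some $v\in\mathcal E_\lambda$ satisfies $Hv=0$ $\mu_{ij}$-almost surely for all $i,j$.*

Thus $\kappa>0$ is the usual detectability condition for the sensors taken together.

## 4. Properties of the error covariance process

### 4.1. Univariate bounds

A trajectory of the drift that no sample sees gives a lower bound for $P_t$.

**Proposition 4.1.** *Let $0\le s\le t$ and $v\in\mathbb C^d\setminus\{0\}$. If $H_ke^{-A(t-T_k)}v=0$ for all $T_k\in(t-s,t]$, then*
$$P_t\ge q\Big(\int_0^s|e^{-Ar}v|^{-2}\,dr\Big)vv^*.$$
*In particular, if $v\in\mathcal E_\lambda$ and no sample in $(t-s,t]$ sees $v$, then*
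$$\|P_t\|\ge q\int_0^se^{2r\Re\lambda}\,dr.\tag{4.1}$$

For the upper bound, set $G_k=H_k^{1/2}/\max(1,\|H_k\|^{1/2})$. This matrix has the same kernel as $H_k$, and $\|G_k\|\le1$. We treat the initial condition as a further sample with $T_0=0$ and $G_0=I$. For fixed $t$, write
$$Z_k=G_ke^{-A(t-T_k)}.$$

**Proposition 4.2.** *Let $\ell,\epsilon>0$. Let $\mathcal S\subset\mathbb N_0$ be a finite set, which may depend on the sampling sequence, with $T_k\in[t-\ell,t]$ for all $k\in\mathcal S$. If $\sum_{k\in\mathcal S}|Z_kv|^2\ge\epsilon$ for all unit vectors $v\in U$, then*
$$\|P_t\|\le K\big(1+|\mathcal S|(1+\ell)^{2d+1}\epsilon^{-1}\big),$$
*where $K$ depends only on $A$, $Q$ and $P_0$.*

### 4.2. Moments

The following theorem is our main result.

**Theorem 4.3.** *Let $p>0$.*

(i) *If $p<\kappa$, then $\sup_{t\ge0}E\|P_t\|^p<\infty$.*

(ii) *If $p>\kappa$, or if $p=\kappa$ and $\Theta$ is open, then $t^{-1}\int_0^tE\|P_s\|^p\,ds\to\infty$ as $t\to\infty$.*

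The set $\Theta$ is open for exponential, gamma and bounded gaps, for instance. Lemma 3.3(ii) then gives the following form of the theorem.

**Corollary 4.4.** *Assume that $\Theta$ is open. Then $\sup_{t\ge0}E\|P_t\|^p<\infty$ if and only if*
$$2p\Re\lambda\in\Theta\quad\text{and}\quad\rho\big(\Lambda_v(2p\Re\lambda)\big)<1\qquad\text{for all }\lambda\in\sigma_+,\ v\in\mathcal E_\lambda.$$

**Remark 4.5.** If $\Theta$ is not open, the theorem does not decide the single value $p=\kappa$.

**Example 4.1.** Let the pairs $(T_k,H_k)$ form a Poisson process with intensity $dt\,\nu(dH)$, where $\nu$ is a finite nonzero measure on $\mathbb S_d^+$ with total mass $\bar\nu$. Put $r(v)=\nu(\{H:Hv\ne0\})$. There is only one state, $\Theta=(-\infty,\bar\nu)$, and $\Lambda_v(\theta)=(\bar\nu-r(v))/(\bar\nu-\theta)$. Hence
$$\kappa=\min_{\lambda\in\sigma_+}\ \min_{v\in\mathcal E_\lambda}\frac{r(v)}{2\Re\lambda},\tag{4.2}$$
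and the $p$th moment is bounded exactly for $p<\kappa$. This proves (1.3).

**Example 4.2.** Let $n$ sensors be polled in cyclic order, with independent gaps whose moment generating function $M$ is finite everywhere. Suppose that the packets of sensor $i$ are lost independently with probability $\gamma_i$. The criterion becomes
$$M(2p\Re\lambda)^n\prod_{i:\,C^{(i)}v\ne0}\gamma_i<1\qquad\text{for all }\lambda\in\sigma_+,\ v\in\mathcal E_\lambda.$$

**Example 4.3.** Atoms cannot be allowed in general. Take
$$A=\begin{pmatrix}a&-\pi/2\\ \pi/2&a\end{pmatrix},\qquad C=(1\ \ 0),\qquad T_k=k,$$
with $a>0$ and independent losses of probability $\gamma$. At an integer time $t$, the vector $v=(0,1)^*$ satisfies $Ce^{-As}v=0$ for all even $s$. If the $n$ samples of ages $1,3,\dots,2n-1$ are lost, Proposition 4.1 applies with $s=2n$. So the mean is unbounded when $\gamma e^{4a}>1$, whereas the formula of Corollary 4.4 would ask only for $\gamma e^{2a}<1$. This is the phenomenon described in [9, 11].

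### 4.3. Stationarity and tails

In this section we assume the following, which is automatic in Example 4.1.

**Assumption 4.6.** *The sampling sequence is the restriction to $(0,\infty)$ of a stationary marked point process on $\mathbb R$.*

Stationary solutions of random Riccati recursions in discrete time are studied in [2, 4]. What is added here is the tail index.

**Theorem 4.7.** *If $\kappa=0$, then $\|P_t\|\to\infty$ almost surely. If $\kappa>0$, then (3.1) has a unique stationary solution $(P_t^\infty)_{t\in\mathbb R}$, and $P_t-P_t^\infty\to0$ in probability for every $P_0$. Moreover,*
$$\sup\{p>0:E\|P_0^\infty\|^p<\infty\}=\kappa.$$
*For Poisson sampling with $0<\kappa<\infty$,*
$$\lim_{x\to\infty}\frac{\log\mathbb P(\|P_0^\infty\|>x)}{\log x}=-\kappa.$$

The tail need not be of pure Pareto order, even for one Poisson sensor.

**Theorem 4.8.** *Let the sampling be Poisson with rate $\nu>0$, and let $H_k=cc^*$ for a fixed $c\in\mathbb R^d$. Assume that $\sigma_+$ consists of $n\ge1$ simple eigenvalues with a common real part $a>0$, and that $c^*v\ne0$ for their eigenvectors $v$. Then there are constants $0<k_1\le k_2<\infty$ such that, for all large $x$,*
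$$k_1\le\frac{\mathbb P(\|P_0^\infty\|>x)}{x^{-\nu/(2a)}(\log x)^{n-1}}\le k_2.$$

For an unstable oscillator with a scalar output, the tail is therefore of order $x^{-\nu/(2a)}\log x$.

## 5. The controlled process

We now add an input to (1.1) and consider
$$dX_t^u=(AX_t^u+Bu_t)\,dt+dW_t,$$
observed as in (1.2). A *controller* is a locally integrable process $u$ such that $u_t$ is a measurable function of the sampling data and the observations up to time $t$. It may be nonlinear and have unlimited memory.

**Theorem 5.1.** *Let $(A,B)$ be stabilizable, let $\Theta$ be open and let $p\ge1/2$. A controller with $\sup_{t\ge0}E|X_t^u|^{2p}<\infty$ exists if and only if $p<\kappa$.*

In particular, a stabilizable and detectable system with one Poisson sensor of rate $\nu$ can be stabilized in mean square if and only if $\nu>2\Re\lambda$ for every eigenvalue $\lambda$ of $A$.

## 6. Proofs and auxiliary results

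### 6.1. Proofs for Section 3

We first record the properties of $\Psi_H$ that are needed. For a complex Hermitian $P\ge0$, the matrix $\Psi_H(P)$ is the least element of
$$\{(I-LH^{1/2})P(I-LH^{1/2})^*+LL^*:L\in\mathbb C^{d\times d}\}.$$
Hence $\Psi_H$ is nondecreasing and concave. It preserves positive definiteness, and $\Psi_H(P)=P$ if $HP=0$.

**Proof of Lemma 3.3.** By Fatou's lemma, $v\mapsto\mu_{ij}(\{H:Hv=0\})$ is upper semicontinuous. The spectral radius is continuous, and it is monotone on nonnegative matrices. This gives (i).

For $\theta'>\theta$ in $\Theta$ we have $\Lambda_v(\theta')\le c\Lambda_v(\theta)$ entrywise, with $c=\max_{i,j}M_{ij}(\theta')/M_{ij}(\theta)$. Since $c\to1$ as $\theta'\downarrow\theta$, part (ii) follows.

By (ii), $\theta_\lambda=0$ is equivalent to $\rho_\lambda(0)=1$. The matrix $\Lambda_v(0)$ is entrywise at most the irreducible stochastic matrix $(\pi_{ij})$. By the Perron–Frobenius theorem, it has spectral radius one only if the two matrices are equal. This proves (iii). □

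### 6.2. Proofs for Section 4

#### 6.2.1. Proofs for Section 4.1

**Proof of Proposition 4.1.** For $r\in[t-s,t]$, put
$$w_r=e^{-A(t-r)}v,\qquad L_r=q\Big(\int_{t-s}^r|w_u|^{-2}\,du\Big)w_rw_r^*.$$
Then $L_{t-s}=0\le P_{t-s}$ and
$$\dot L_r=AL_r+L_rA^*+q\,\frac{w_rw_r^*}{|w_r|^2}\le AL_r+L_rA^*+Q.$$
So $P_r-L_r$ remains positive semidefinite between samples. At a sampling time in $(t-s,t]$ we have $H_kL_{T_k}=0$, and hence
$$P_{T_k}\ge\Psi_{H_k}(L_{T_k})=L_{T_k}.$$
Thus $P_t\ge L_t$. For $v\in\mathcal E_\lambda$ we have $|e^{-Ar}v|=e^{-r\Re\lambda}$, which gives (4.1). □

**Proof of Proposition 4.2.** Since $P_t$ depends on the sensors only through the $H_k$, we may take $C_k=H_k^{1/2}$ and $R_k=I$. For $r\le t$,
$$X_r=e^{-A(t-r)}\Pi X_t+\xi_r,\qquad\xi_r=(I-\Pi)X_r-\int_r^te^{-A(u-r)}\Pi\,dW_u.\tag{6.1}$$
The stable part $(I-\Pi)X_r$ has bounded second moments. By (2.1), $E|\xi_r|^2\le K(1+\ell)^{2d+1}$ for $t-r\le\ell$.

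After division by $\max(1,\|H_k\|^{1/2})$, the $k$th observation takes the form $Z_k\Pi X_t+\eta_k$. Given the sampling sequence, $E|\eta_k|^2\le K(1+\ell)^{2d+1}$ for $k\in\mathcal S$. The same holds for $k=0$, with the observed value $0$ and $\eta_0=\xi_0-X_0$.

The least squares estimator of $\Pi X_t\in U$ from these observations has squared error at most $\epsilon^{-1}\sum_{k\in\mathcal S}|\eta_k|^2$. Estimating $(I-\Pi)X_t$ by zero gives the asserted bound for $\operatorname{tr}P_t$. □

#### 6.2.2. Proofs for Section 4.2

The first lemma controls the waiting time for the next sample.

**Lemma 6.1.** *Let $\theta\in\Theta$ be positive and put $N(s)=\min\{k\ge1:T_k>s\}$. Then $\sup_{s\ge0}Ee^{\theta(T_{N(s)}-s)}<\infty$.*

**Proof.** Choose $h>0$ with $F_{ij}((h,\infty))\ge1/2$ for all $i,j$. The expected number of samples in any interval of length $h$ is then at most two. With $M=\max_{i,j}M_{ij}(\theta)$,
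$$Ee^{\theta(T_{N(s)}-s)}\le Ee^{\theta T_1}+M\sum_{k\ge1}E\big[e^{-\theta(s-T_k)};T_k\le s\big]\le Ee^{\theta T_1}+2M\sum_{n\ge0}e^{-\theta nh}.\qquad\square$$

The next lemma reduces arbitrary directions to eigenvectors. It is the only place where the absence of atoms is used. Note that the components of $w$ outside the range of $\Pi_\lambda$ may be arbitrarily large.

**Lemma 6.2.** *Let $\lambda\in\sigma_+$, and let $\theta\in\Theta$ satisfy $\rho_\lambda(\theta)<1$. There are $m\in\mathbb N$, $\eta>0$ and $r<1$ such that*
$$E_i\big[e^{\theta S_m};\ |G_le^{AS_l}w|\le\eta|\Pi_\lambda w|\text{ for }l=1,\dots,m\big]\le r\tag{6.2}$$
*for all states $i$ and all $w\in\mathbb C^d$ with $\Pi_\lambda w\ne0$.*

**Proof.** Write $\|\cdot\|_\infty$ for the maximal row sum norm. The functions $v\mapsto\|\Lambda_v(\theta)^n\|_\infty$ are upper semicontinuous. The sets on which they are smaller than one therefore form an open cover of $\mathcal E_\lambda$. Take a finite subcover and let $m$ be the product of the corresponding values of $n$. Then
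$$r_0=\max_{v\in\mathcal E_\lambda}\|\Lambda_v(\theta)^m\|_\infty<1.$$

Fix $r\in(r_0,1)$ and suppose that no $\eta$ works. Then there are a state $i$, numbers $\eta_n\to0$ and vectors $w_n$ with $|\Pi_\lambda w_n|=1$ for which the left-hand side of (6.2) exceeds $r$. We may assume that $\Pi_\lambda w_n\to y$. Let $j\ge0$ be maximal with $(A-\lambda I)^jy\ne0$, and let $v\in\mathcal E_\lambda$ be this vector after normalization.

Let $\chi$ be the characteristic polynomial of $A$. The solutions $f:\mathbb R\to\mathbb C^d$ of $\chi(d/ds)f=0$ form a finite-dimensional space, which we equip with the norm $\|f\|=\max_{[0,1]}|f|$. This space is invariant under differentiation and contains every function
$$f_{G,w}(s)=Ge^{As}w.$$
There is a polynomial $g$ with $\Pi_\lambda=g(A)$, and so $f_{G,\Pi_\lambda w}=g(d/ds)f_{G,w}$. Consequently
$$\|f_{G,\Pi_\lambda w}\|\le K\|f_{G,w}\|\qquad\text{for all }G,w.$$
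Suppose that $Gv\ne0$. Then $(d/ds-\lambda)^jf_{G,y}$ is nonzero at $s=0$, so $f_{G,y}\ne0$. It follows that $\liminf_n\|f_{G,w_n}\|>0$.

For such a $G$ and any finite measure $\mu$ on $[0,\infty)$ without atoms, we claim that
$$\mu(\{s:|f_{G,w_n}(s)|\le\eta_n\})\to0.\tag{6.3}$$
Indeed, every subsequence has a further subsequence along which $f_{G,w_n}/\|f_{G,w_n}\|$ converges locally uniformly to a nonzero analytic function $f$. Along it, Fatou's lemma bounds the upper limit in (6.3) by $\mu(\{f=0\})$. This is zero because $f$ has countably many zeros.

Now condition on $J_1,\dots,J_m$. Then $G_l$ is independent of the gaps, and the law of $S_l$ weighted by $e^{\theta S_m}$ is a finite measure without atoms. By (6.3) and dominated convergence,
$$E_i\big[e^{\theta S_m};\ G_lv\ne0,\ |G_le^{AS_l}w_n|\le\eta_n\big]\to0,\qquad l=1,\dots,m.$$
Along $(w_n,\eta_n)$, the left-hand side of (6.2) therefore has upper limit at most
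$$E_i\big[e^{\theta S_m};\ G_1v=\dots=G_mv=0\big]\le\|\Lambda_v(\theta)^m\|_\infty\le r_0.$$
This is a contradiction. □

**Proof of Theorem 4.3(i).** If $\sigma_+$ is empty, then $P_t$ is bounded, so assume that it is not. Fix $p'\in(p,\kappa)$. For each $\lambda\in\sigma_+$, choose $\vartheta_\lambda\in\Theta$ with
$$\vartheta_\lambda>2p'\Re\lambda,\qquad\rho_\lambda(\vartheta_\lambda)<1.$$
Then choose $\delta\in(0,1/2)$ such that $2p'\Re\lambda\le(1-2\delta)\vartheta_\lambda$ for all $\lambda\in\sigma_+$. For $x>1$, put
$$\ell_\lambda=\frac{p'\log x}{\vartheta_\lambda},\qquad\ell=\max_{\lambda\in\sigma_+}\ell_\lambda,\qquad\mathcal V_\lambda=\{v\in U_{\mathbb C}:|v|=1,\ |\Pi_\lambda v|\ge1/d\}.$$
Every unit vector of $U_{\mathbb C}$ lies in some $\mathcal V_\lambda$. From now on, $x$ exceeds a constant that does not depend on $t$.

For $0\le s\le\ell_\lambda$ we have $e^{2s\Re\lambda}\le x^{1-2\delta}$. Applying (2.1) to $\Pi_\lambda v=e^{As}\Pi_\lambda e^{-As}v$ gives
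$$|\Pi_\lambda e^{-As}v|^2\ge x^{-1+3\delta/2},\qquad v\in\mathcal V_\lambda,\quad0\le s\le\ell_\lambda.\tag{6.4}$$

Fix $t\ge0$ and $\lambda\in\sigma_+$. Call an index set $\mathcal S$ *complete* if
$$\sum_{k\in\mathcal S}|Z_kv|^2\ge1/x\qquad\text{for all }v\in\mathcal V_\lambda.$$
Let $D=\lceil3d/\delta\rceil$. We shall construct a set $\mathcal S_\lambda$ of at most $D$ indices, with times in $[t-\ell_\lambda,t]$, such that
$$\mathbb P(\mathcal S_\lambda\text{ is not complete})\le Kx^{-p'}.\tag{6.5}$$
If $t\le\ell_\lambda$, then (6.4) shows that $\mathcal S_\lambda=\{0\}$ is complete. So let $t>\ell_\lambda$, write $\theta=\vartheta_\lambda$, and take $m,\eta,r$ from Lemma 6.2.

*Step 1. Construction.* Put $N=N(t-\ell_\lambda)$ and $u_j=T_{N+(j-1)m}$ for $j\ge1$. The $j$th *block* consists of the $m$ samples in $(u_j,u_{j+1}]$. Fix a dense sequence in $\mathcal V_\lambda$, start with $\mathcal S=\varnothing$ and go through the blocks in order.

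If $\mathcal S$ is not complete at the start of block $j$, let $v_j$ be the first member of the dense sequence with $\sum_{k\in\mathcal S}|Z_kv_j|^2<1/x$. If, in addition, $u_{j+1}\le t$, there are two cases:

- If $|Z_kv_j|^2<x^{-1+\delta}$ for every sample $k$ in the block, call the block *void*.
- Otherwise, add to $\mathcal S$ the first index $k$ of the block with $|Z_kv_j|^2\ge x^{-1+\delta}$.

All other blocks are non-void and leave $\mathcal S$ unchanged. Let $\mathcal S_\lambda$ be the final set.

*Step 2. Fewer than $D$ indices are added.* Regard the $Z_k$ as maps on $U_{\mathbb C}$, and put
$$\mathcal I=x^{-1}I+\sum_{k\in\mathcal S}Z_k^*Z_k.$$
By the Cauchy–Schwarz inequality, $\mathcal I^{-1}\ge v_jv_j^*/(v_j^*\mathcal Iv_j)$, and we have $v_j^*\mathcal Iv_j\le2/x$. Adding an index $k$ in block $j$ therefore multiplies $\det\mathcal I$ by
$$\det(I+Z_k\mathcal I^{-1}Z_k^*)\ge1+\frac{|Z_kv_j|^2}{v_j^*\mathcal Iv_j}\ge\frac{x^\delta}2.$$
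Initially $\det(x\mathcal I)=1$. After $D$ additions, (2.1) would give
$$2^{-D}x^{3d}\le\det(x\mathcal I)\le\big(1+KDx(1+\ell)^{2d}\big)^d.$$
Since $\ell=O(\log x)$, this is impossible for large $x$.

*Step 3. Void blocks cannot fill the window.* Let $\mathcal F_j$ be the history of the sampling up to time $u_j$. On the event that $v_j$ is defined and $u_j\le t$, the vector $w=e^{-A(t-u_j)}v_j$ is $\mathcal F_j$-measurable, and
$$Z_kv_j=G_ke^{A(T_k-u_j)}w.$$
If block $j$ is void, then (6.4) shows that all its samples satisfy
$$|G_ke^{A(T_k-u_j)}w|\le x^{-\delta/4}|\Pi_\lambda w|\le\eta|\Pi_\lambda w|.$$
The strong Markov property and Lemma 6.2 give
$$E\big[e^{\theta(u_{j+1}-u_j)};\text{ block }j\text{ is void}\mid\mathcal F_j\big]\le r.$$
We also have $E[e^{\theta(u_{j+1}-u_j)}\mid\mathcal F_j]\le L$, where $L=\max_iE_ie^{\theta S_m}<\infty$.

Let $u^*$ be the end of the $D$th non-void block. Summing over the lengths of the $D$ runs of void blocks, we obtain
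$$E\big[e^{\theta(u^*-u_1)}\mid\mathcal F_1\big]\le\Big(\frac L{1-r}\Big)^D.$$
If $\mathcal S_\lambda$ is not complete, then every non-void block that ends by time $t$ has added an index. By Step 2, this forces $u^*>t$. Markov's inequality and Lemma 6.1 now yield
$$\mathbb P(u^*>t)\le e^{-\theta\ell_\lambda}\,Ee^{\theta(u^*-t+\ell_\lambda)}\le Kx^{-p'},$$
which proves (6.5).

*Step 4. Conclusion.* If all the sets $\mathcal S_\lambda$ are complete, then Proposition 4.2 applies to their union with $\epsilon=1/x$. Hence
$$\sup_{t\ge0}\mathbb P\big(\|P_t\|>Kx(\log x)^{2d+1}\big)\le Kx^{-p'}$$
for all large $x$. Since $p<p'$, the $p$th moments are bounded. □

**Proof of Theorem 4.3(ii).** If $\kappa=0$, then Lemma 3.3(iii) gives an eigenvector, with eigenvalue in $\sigma_+$, that is never seen after $T_1$. By (4.1), $\|P_t\|\ge q(t-T_1)\to\infty$ almost surely, and the claim follows from Fatou's lemma.

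Now let $\kappa>0$. As $\kappa$ is finite, the minimum defining it is attained at some $\lambda$ with $a=\Re\lambda>0$. Put $\theta=2pa$. By the hypothesis on $p$ and Lemma 3.3, there is a $v\in\mathcal E_\lambda$ such that either $\theta\notin\Theta$ or $\rho(\Lambda_v(\theta))\ge1$.

Let $N'$ be the index of the first sample that sees $v$, and put $\Gamma=S_{N'}$. Since $\kappa>0$ and the chain is finite and irreducible, $N'$ has a finite mean under every $E_i$. Suppose that $E_ie^{\theta\Gamma}<\infty$ for all $i$. Then $\theta\in\Theta$, and
$$\sum_j\big(\Lambda_v(\theta)^n\big)_{ij}=E_i[e^{\theta S_n};N'>n]\le E_i[e^{\theta\Gamma};N'>n]\to0.$$
This would give $\rho(\Lambda_v(\theta))<1$. Hence $E_ie^{\theta\Gamma}=\infty$ for some state $i$.

From the first visit to $i$ onwards, divide time into cycles. A cycle starts at a visit to $i$, continues to the next sample that sees $v$, and ends at the first visit to $i$ at or after that sample. The sampling data in these cycles are independent and identically distributed, and the cycle length has a finite mean. By (4.1), the integral of $\|P_s\|^p$ over a cycle is at least
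$$\int_0^\Gamma\Big(q\,\frac{e^{2as}-1}{2a}\Big)^p\,ds,$$
where $\Gamma$ is the copy belonging to that cycle. This variable has infinite mean. The strong law of large numbers gives $t^{-1}\int_0^t\|P_s\|^p\,ds\to\infty$ almost surely, and Fatou's lemma completes the proof. □

#### 6.2.3. Proofs for Section 4.3

**Proof of Theorem 4.7.** The case $\kappa=0$ was covered above, so let $\kappa>0$. Write $\Phi_{s,t}(P)$ for the value at time $t$ of the solution of (3.1) started from $P$ at time $s$. This map is continuous, nondecreasing and concave.

The matrices $\Phi_{-s,0}(0)$ increase with $s$. Each has the law of $P_s$ with $P_0=0$, so they form a tight family by Theorem 4.3(i). They therefore converge almost surely to a finite limit. Thus
$$P_t^\infty=\lim_{s\to\infty}\Phi_{-s,t}(0)$$
defines a stationary solution.

Let $(V_s)$ be any tight family of random matrices in $\mathbb S_d^+$. The matrix $D_s=\Phi_{-s-1,-s}(0)$ is almost surely positive definite, and its law does not depend on $s$. Hence the variables $c_s=\max(1,\|V_s\|\,\|D_s^{-1}\|)$ are tight, and $V_s\le c_sD_s$. By monotonicity and concavity,
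$$0\le\Phi_{-s,0}(V_s)-\Phi_{-s,0}(0)\le c_s\big(\Phi_{-s-1,0}(0)-\Phi_{-s,0}(0)\big).$$
The right-hand side tends to zero in probability. Taking $V_s=P_0$ and shifting time proves the convergence statement. Taking for $V_s$ the value at time $-s$ of another stationary solution proves uniqueness.

By monotone convergence, $E\|P_0^\infty\|^p=\sup_tE\|P_t\|^p$ when $P_0=0$. The formula for the moment index therefore follows from Theorem 4.3.

In the Poisson case, let $(\lambda,v)$ attain the minimum in (4.2). With probability $e^{-r(v)s}$, no sample in an interval of length $s$ sees $v$. By (4.1), $\mathbb P(\|P_0^\infty\|>x)\ge kx^{-\kappa}$ for some $k>0$ and all large $x$. Markov's inequality gives the matching upper bound on the logarithmic scale. □

The proof of Theorem 4.8 uses two known results.

- *The Turán–Nazarov inequality* [10]. Let $f(s)=\sum_{j=1}^nb_je^{\zeta_js}$, let $I$ be an interval of length one, and let $E\subset I$ have positive Lebesgue measure $|E|$. Then, with an absolute constant $K_0$,
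$$\max_I|f|\le e^{\max_j|\Re\zeta_j|}\,(K_0/|E|)^{n-1}\sup_E|f|.$$
- *The multivariate Mecke formula* ([6], Chapter 4). Let $\mathcal N$ be a Poisson process of rate $\nu$ on an interval, and let $g\ge0$ be measurable. The expected sum of $g(s_1,\dots,s_r,\mathcal N\setminus\{s_1,\dots,s_r\})$ over ordered tuples of distinct points of $\mathcal N$ equals
$$\nu^r\int Eg(s_1,\dots,s_r,\mathcal N)\,ds_1\cdots ds_r.$$

The reduction to a few active constraints below is the device of the scenario approach [3].

**Proof of Theorem 4.8.** Take $P_0=0$ and $t\ge\ell\ge1$. We obtain bounds that are uniform in $t$ and then let $t\to\infty$. The ages $s_k=t-T_k$ lying in $[0,\ell)$ form a Poisson process of rate $\nu$. Define $z(s)\in U$ by
$$\langle z(s),v\rangle=c^*e^{-As}v,\qquad v\in U.$$
Here $\dim U=n$, and
$$K^{-1}e^{-as}|v|\le|e^{-As}v|\le Ke^{-as}|v|,\qquad v\in U,\ s\ge0.\tag{6.6}$$

*Lower bound.* With probability $e^{-\nu\ell}(\nu\ell)^{n-1}/(n-1)!$, there are exactly $n-1$ such ages. Some unit vector $v\in U$ is then orthogonal to all the $z(s_k)$. Proposition 4.1 and (6.6) give $\|P_t\|\ge K^{-1}(e^{2a\ell}-1)$. Choosing $\ell=(\log x)/(2a)+K$ proves the lower bound.

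*Upper bound.* Put $b=e^{a\ell}$. Fix an orthonormal basis $e_1,\dots,e_n$ of $U$, and consider the symmetric polyhedron
$$\mathcal P=\{v\in U:|\langle z(s_k),v\rangle|\le1\text{ for all }s_k\in[0,\ell)\}.$$
Since $a>0$, the variables $\xi_r$ in (6.1) have uniformly bounded second moments. The observations can thus be written as $\langle z(s_k),\Pi X_t\rangle+\eta_k$, where $E|\eta_k|^2\le K$ given the sampling times.

Suppose first that $\langle e_j,v\rangle<b$ for all $j$ and all $v\in\mathcal P$. By linear programming duality, each $e_j$ equals $\sum_k\alpha_kz(s_k)$ for some coefficients with $\sum_k|\alpha_k|\le b$. By Minkowski's inequality, the corresponding combination of observations estimates $\langle e_j,\Pi X_t\rangle$ with mean square error at most $Kb^2$. Hence $\|P_t\|\le K_1b^2$ for a constant $K_1$.

Otherwise the slice $\mathcal P\cap\{\langle e_j,v\rangle=b\}$ is nonempty for some $j$. Let $v$ be its point of least norm, so that $|v|\ge b$. The slice lies in an affine space of dimension $n-1$. By the Kuhn–Tucker conditions and Carathéodory's theorem for cones, $v$ remains the point of least norm when all but at most $n-1$ of the constraints $\pm\langle z(s_k),v\rangle\le1$ are dropped. So $v$ is determined by $j$ and by $r\le n-1$ ages with their signs. All the other ages lie in
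$$E(v)=\{s\in[0,\ell):|\langle z(s),v\rangle|\le1\}.$$
The Mecke formula gives
$$\mathbb P(\|P_t\|>K_1b^2)\le n\sum_{r=0}^{n-1}\frac{(2\nu\ell)^r}{r!}\ \sup_{v\in U,\,|v|\ge b}e^{-\nu(\ell-|E(v)|)}.\tag{6.7}$$

It remains to bound $|E(v)|$. By the assumption on $c$, the map $w\mapsto\max_{s\in[0,1]}|c^*e^{-As}w|$ is a norm on $U$. Together with (6.6), this shows that for $|v|\ge b$ and integers $0\le i\le\ell$,
$$\max_{s\in[i,i+1]}|\langle z(s),v\rangle|\ge K^{-1}e^{a(\ell-i)}.$$
The function $s\mapsto\langle z(s),v\rangle$ is a sum of $n$ exponentials. The Turán–Nazarov inequality therefore gives
$$|E(v)\cap[i,i+1]|\le Ke^{-a(\ell-i)/n}.$$
Summing over $i$ yields $|E(v)|\le K$. Thus (6.7) is at most $K\ell^{n-1}e^{-\nu\ell}$, and setting $x=K_1e^{2a\ell}$ completes the proof. □

### 6.3. Proofs for Section 5

**Proof of Theorem 5.1.** We have
$$X_t^u=X_t+\int_0^te^{A(t-s)}Bu_s\,ds,$$
and the integral is known to the controller. By induction over the samples, the controlled and the uncontrolled observations carry the same information. Given this information, $X_t^u$ is therefore Gaussian with covariance $P_t$ and some mean $\widehat X_t^u$.

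Since $2p\ge1$, convexity and symmetry give
$$E|X_t^u|^{2p}\ge E|X_t^u-\widehat X_t^u|^{2p}\ge K^{-1}E\|P_t\|^p.$$
By Theorem 4.3(ii), the condition $p<\kappa$ is necessary.

Conversely, let $p<\kappa$. Choose $L$ such that all eigenvalues of $A-BL$ have negative real part, and take $u_t=-L\widehat X_t^u$. With $e_t=X_t^u-\widehat X_t^u$,
$$dX_t^u=\big((A-BL)X_t^u+BLe_t\big)\,dt+dW_t.$$
Theorem 4.3(i) gives $\sup_tE|e_t|^{2p}\le K\sup_tE\|P_t\|^p<\infty$. The variation of constants formula and Minkowski's inequality now show that $\sup_tE|X_t^u|^{2p}<\infty$. □
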